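\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Surfaces that are hard to bisect]{Surfaces of small diameter that are hard to bisect: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liokumovich showed that every closed surface carries metrics of diameter $1$ in which all $1$-cycles bisecting the area are as long as one wishes. We give a short proof, based on counting the intersections of a cycle with horizontal and vertical segments in one coordinate chart. It treats all surfaces at once and allows cycles with arbitrary multiplicities.
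\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the length needed to cut a closed connected Riemannian surface $M$ into two parts of equal area. Y.~Liokumovich \cite{L2}, extending a result of \cite{LNR} on spheres, proved that an approximate bisection can be made by a curve whose length is bounded in terms of the diameter, the genus and the permitted error. His main theorem says that no such bound holds for exact bisection. Our purpose is to give a simpler proof of that theorem.

We follow the conventions of \cite{L2}. The coefficient group $\Bbbk$ is $\mathbb{Z}$ for orientable $M$ and $\mathbb{Z}_2$ for non-orientable $M$. The length or area of a Lipschitz chain, counted with multiplicity, is written $|\cdot|$. For a Lipschitz $1$-cycle $c$, the number $\Fill(c)$ is the infimum of $|A|$ over Lipschitz $2$-chains with $\partial A=c$.

\begin{theorem}[{\cite[Theorem 1.2]{L2}}] \label{main}
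Let $M$ be a closed surface and let $C>0$. Then $M$ has a smooth Riemannian metric of diameter $1$ in which $|c|\geq C$ for all Lipschitz $1$-cycles $c$ with $\Fill(c)=\frac12|M|$.
\end{theorem}

A sweep-out of $M$ is a loop of flat $1$-cycles, based at $0$, that corresponds to a non-zero class in $H_2(M;\Bbbk)$ under the isomorphism of F.~Almgren \cite{Al}. The width $W_1(M)$ is the infimum of the numbers $L$ for which there is a sweep-out by cycles of length at most $L$. F.~Balacheff and S.~Sabourau \cite{BS} bounded the width in terms of the area and the genus. Sabourau asked whether it can be large on spheres of bounded diameter. This was answered in \cite{L2}, after the case of sweep-outs by loops had been settled in \cite{L1}.

\begin{theorem}[{\cite[Theorem 1.3]{L2}}] \label{width}
On every closed surface, $W_1$ is unbounded on the set of metrics of diameter $1$.
\end{theorem}

Building metrics from trees is an idea of S.~Frankel and M.~Katz \cite{FK}. From \cite{L2} we take the ternary tree, the use of hyperbolic geometry, and the underlying obstruction, which is that $\frac12$ is badly approximated by short signed sums of powers of $3$. Shrinking a metric away from a chosen region is a familiar device, used for instance by P.~Glynn-Adey and Z.~Zhu \cite{GZ}. Thickened graphs that are hard to cut appear in the work of P.~Papasoglu and E.~Swenson \cite{PS}. R.~Montezuma \cite{Mo} obtained $3$-spheres of large width from binary trees, using the relative isoperimetric inequality and an induction on colourings with a given number of black leaves. For the corresponding problem in graph theory see \cite{BC}.

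The only earlier proof of Theorem \ref{main} known to us is the one in \cite{L2}. There a hyperbolic disc is glued to a tree. The cycle is straightened with the help of the hyperbolic isoperimetric inequality, and its short arcs are pushed into the tree. One induction computes the enclosed area, and a second estimates signed sums of powers of $3$. Other surfaces are then reduced to the sphere by surgery on the cycle.

The proof below needs no isoperimetric inequality, induction or surgery. We draw a thickened tree $T$ with $n+1$ levels in a chart of $M$ and choose a metric so that
\begin{enumerate}
\item every point of $M$ is close to one short path outside $T$;
\item almost all of the area is shared equally among the $3^n$ leaves of $T$.
\end{enumerate}
If a bisecting cycle is short on level $j$, then it misses a horizontal slice of that level. Seen from this slice, its filling covers a multiple of $3^j$ leaves, whereas in fact it covers about $3^n/2$ of them. The cycle must make up the difference by crossing vertical segments. This gives one linear inequality for each level, and the theorem follows by adding them.

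\section{Metrics with no short bisecting cycle} \label{proof}

This section contains the proof of Theorem \ref{main}. Fix an integer $n\geq 1$ and put $N=3^n$. We will find a metric of diameter at most $3$ in which every Lipschitz $1$-cycle $c$ with
\begin{equation} \label{half}
\left|\frac{\Fill(c)}{|M|}-\frac12\right|<\frac1{8N}
\end{equation}
has length at least $n/54$. Taking $n\geq 162\,C$ and rescaling to diameter $1$ then gives the theorem.

\medskip
\textbf{1. A thickened ternary tree in $M$}

Identify an open disc in $M$ with the $(x,y)$-plane. For $j=0,\dots,n$, the \emph{boxes of level $j$} are the rectangles
$$
\left[3^jk,\ 3^j(k+1)-\tfrac12\right]\times[j,j+1],\qquad k=0,\dots,3^{n-j}-1 .
$$
Let $T$ be the union of all the boxes (Figure \ref{tree}). The $N$ boxes of level $0$ are the \emph{leaves}. Each box of level $j\geq1$ rests on three boxes of level $j-1$, so it lies above $3^j$ leaves.

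\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \k in {0,...,8} \draw[fill=gray!50] (\k,0) rectangle ++(0.5,1);
\foreach \k in {0,3,6} \draw[fill=gray!15] (\k,1) rectangle ++(2.5,1);
\draw[fill=gray!15] (0,2) rectangle (8.5,3);
\foreach \k in {0,1,2} \node[right] at (8.8,\k+0.5) {\small level $\k$};
\end{tikzpicture}
\caption{The set $T$ for $n=2$, with the leaves in dark grey} \label{tree}
\end{figure}

The open set $U=M\setminus T$ is connected, because a point of $U$ in the rectangle $[0,N]\times[0,n+1]$ can leave this rectangle by moving straight down inside $U$. The vertical sides of all boxes lie in $\overline U$.

Each leaf has Euclidean area $\frac12$. So there is a smooth function $\rho:M\to[0,3]$, with support $S$ in the interior of the leaves, such that $\iint\rho\,dx\,dy=1$ over each leaf.

\medskip
\textbf{2. The metric and its diameter}

Start with any smooth metric on $M$ that equals $9^{-y}dx^2+dy^2$ on $T$. Cover $\overline U$ by finitely many balls of radius at most $\frac12$ that miss $S$ and have centres in $U$. Choose a piecewise smooth path $\gamma$ in $U$ through all the centres. Multiply the metric by a smooth function with values in $(0,1]$ that equals $1$ on $T$ and is so small along $\gamma$ that $|\gamma|\leq1$. Call the result $g_0$.

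Now stretch the leaves vertically. For $t>0$ define a smooth metric $g_t\geq g_0$ by
$$
g_t=9^{-y}dx^2+(1+t\,3^y\rho)^2dy^2\ \text{ on } T,\qquad g_t=g_0\ \text{ on } M\setminus S .
$$
The area measures are related by
\begin{equation} \label{measure}
d\mu_t=d\mu_0+t\rho\,dx\,dy .
\end{equation}

In the metric $g_t$, a horizontal segment in a box of level $j$ has length at most $3^j3^{-y}\leq1$. Hence every point of $M$ is within $\frac12$ of $\overline U$. The balls and $\gamma$ miss $S$, so every point of $\overline U$ is within $\frac12$ of $\gamma$, and $|\gamma|\leq 1$. Thus $\diam(M,g_t)\leq3$ for every $t$.

From now on $|\cdot|$ and $\Fill$ refer to $g_t$. The value of $t$, which does not depend on the cycle, is chosen in step 4.

\medskip
\textbf{3. Passing to a simplicial filling}

Let $c$ satisfy (\ref{half}). Cut it into arcs of length at most $\delta$ and replace each arc by its geodesic chord. For small $\delta$, an arc of length $l$ and its chord bound a cone of area at most $l^2$. So the length of $c$ does not increase, $\Fill(c)$ changes by at most $\delta|c|$, and (\ref{half}) still holds if $\delta$ is small enough. We may therefore assume that $c$ is a simplicial cycle in a triangulation of $M$ with smooth edges.

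A Lipschitz filling of $c$ has a degree $u_F\in\Bbbk$ over each oriented open triangle $F$. The simplicial chain $A=\sum u_FF$ also fills $c$, and by the area formula its area is no larger. Only finitely many simplicial chains have area below a given bound, so $\Fill(c)$ is attained by one of them. It is thus enough to prove the following.

\begin{lemma} \label{key}
For a suitable $t$, every simplicial $2$-chain $A=\sum u_FF$, in any triangulation of $M$ with smooth edges, such that
$\bigl|\frac{|A|}{|M|}-\frac12\bigr|<\frac1{8N}$
satisfies $|\partial A|\geq n/54$.
\end{lemma}

The proof occupies steps 4 and 5. Write $c=\partial A$. We may assume that $|c|\leq n$. Let $v$ be the function equal to $|u_F|$ on $F$. For either coefficient group, $v$ is integer-valued, $\int v\,d\mu_t=|A|$, and the jump of $v$ across an edge is at most the multiplicity of that edge in $c$. In particular, $v$ is locally constant off the support of $c$.

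\medskip
\textbf{4. The number of leaves covered by $A$}

We count the leaves covered by $A$ by means of the integral
$$
I=\iint\rho\,v\,dx\,dy .
$$
Let $a=\mu_0(M)$, so that $|M|=a+tN$. Since $3^yd\mu_0=dx\,dy$ on $T$, the smooth function $1-\frac aN3^y\rho$ has mean zero on $(M,g_0)$. As $M$ is closed and connected, this function is the $g_0$-divergence of a smooth vector field $X$. The number $K=\max|X|_{g_0}$ depends neither on $t$ nor on $A$. We set $t=8nK$.

By (\ref{measure}) and the divergence theorem on each triangle,
$$
\left||A|-\frac{|M|}{N}I\right|
=\left|\int_Mv\,d\mu_0-\frac aNI\right|
=\left|\int_Mv\Div X\,d\mu_0\right|
\leq K|c|\leq\frac t8 .
$$
Dividing by $|M|/N>t$ shows that $I$ is within $\frac18$ of $N|A|/|M|$. By the hypothesis on $|A|$,
\begin{equation} \label{leaves}
\left|I-\frac N2\right|\leq\frac14 .
\end{equation}

\medskip
\textbf{5. One inequality for each level}

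Let $\ell_i$ be the length, with multiplicity, of the part of $c$ in $T\cap\{i\leq y<i+1\}$. On this set the length element $ds$ satisfies
\begin{equation} \label{ds}
|dy|\leq ds,\qquad |dx|\leq3^{i+1}ds .
\end{equation}
We claim that
\begin{equation} \label{level}
\sum_{i=0}^j3^{i-j}\ell_i\geq\frac1{36}\qquad\text{for } j=0,\dots,n .
\end{equation}

This is clear if $\ell_j\geq1$. If $\ell_j<1$, then by (\ref{ds}) there is a height $b\in(j,j+1)$ such that $c$ misses $T\cap\{y=b\}$. The function $v(x,b)$ is then a constant integer across each box of level $j$. Each such box lies above $3^j$ leaves, so
$$
J=\iint\rho(x,y)\,v(x,b)\,dx\,dy
$$
is an integer multiple of $3^j$. But $N/2$ is an odd multiple of $3^j/2$. By (\ref{leaves}),
$$
|I-J|\geq\frac{3^j}2-\frac14\geq\frac{3^j}4 .
$$

Let $\nu(x)$ be the number of points of $c$ in $T\cap\{y<j+1\}$ with first coordinate $x$, counted with multiplicity. For $(x,y)\in S$, the vertical segment from $(x,y)$ to $(x,b)$ lies in $T\cap\{y<j+1\}$. For almost every $x$ it avoids the vertices and is transverse to the edges, and then $|v(x,y)-v(x,b)|\leq\nu(x)$. Moreover, $\int\nu\,dx$ is the integral of $|dx|$ over this part of $c$. Using $\int\rho\,dy\leq3$ and (\ref{ds}), we get
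$$
|I-J|\leq3\int\nu(x)\,dx\leq9\sum_{i=0}^j3^i\ell_i .
$$
The two bounds on $|I-J|$ give (\ref{level}).

Finally, add the inequalities (\ref{level}) over $j$:
$$
\frac{n+1}{36}\leq\sum_{i=0}^n\ell_i\left(1+\frac13+\frac19+\cdots\right)\leq\frac32\,|c| .
$$
Hence $|c|\geq n/54$. This proves Lemma \ref{key} and Theorem \ref{main}. \qed

\section{Lower bound on the width}

\textbf{Proof of Theorem \ref{width}.}
As in \cite{L2}, we look for a bisecting cycle in a sweep-out. Give $M$ the metric $g_t$ of Section \ref{proof}, and let $z_s$, $s\in[0,1]$, be a sweep-out by cycles of finite length. By the construction of Almgren's isomorphism \cite{Al}, $z_s=\partial A_s$ for a continuous path of flat $2$-chains that runs from $0$ to a non-zero multiple of $[M]$. For $2$-chains in a surface the flat norm is the area. So $|A_s|$ is continuous, and $|A_s|=\frac12|M|$ for some $s$.

We use two standard facts, whose Euclidean proofs \cite[Theorems 3.40 and 3.42]{AFP} carry over to $M$ by a partition of unity. First, by the coarea formula, $A_s$ is a countable signed sum of sets of finite perimeter whose areas add up to $|A_s|$ and whose perimeters add up to $|z_s|$. Second, a set of finite perimeter is an $L^1$-limit of smooth domains whose perimeters converge to its perimeter.

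Keep finitely many of these sets and approximate them by smooth domains with boundaries in general position. This gives simplicial chains $B_k$ with $|B_k|\to\frac12|M|$ and $\limsup|\partial B_k|\leq|z_s|$. By Lemma \ref{key}, $|z_s|\geq n/54$. After rescaling to diameter $1$ we have $W_1(M)\geq n/162$. \qed

\end{document}
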